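\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\Mcr}{\mathcal M^{cr}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\SYN}{\mathrm{SYN}}
\newcommand{\crys}{\mathrm{crys}}
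\newcommand{\CRYS}{\mathrm{CRYS}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title[Higher Direct Images of $p$-Divisible Groups]{A Short Proof of the Li--Qin Theorem on Higher Direct Images of $p$-Divisible Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $p$-divisible group on a smooth projective variety $f:X\to\Spec k$ in characteristic $p$. When $k$ is finitely generated over a perfect field, Li and Qin proved that $R^if_{\fppf*}G$ is isogenous to a $p$-divisible group whose Dieudonn\'e isocrystal is the slope-$[0,1]$ part of $R^if_{\crys*}\Mcr(G)$. We give a shorter proof, valid for every field $k$ of characteristic $p$. The $p$-divisible group comes from a dimension count, and the comparison map comes from the definition of the Dieudonn\'e crystal. Classification theorems are needed only over an algebraically closed field.
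\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth proper variety $X$ over a perfect field of characteristic $p>0$. The formal Brauer group of Artin and Mazur \cite{AM} accounts for the slopes less than $1$ in the second crystalline cohomology of $X$. They enlarged it by an \'etale part coming from the flat cohomology of $\mu_{p^\infty}$, and asked for a direct link between the enlarged group and the slopes in $[0,1]$ \cite[p.~91]{AM}.

Nygaard and Ogus \cite[Thm.~3.20]{NO} found such a link for K3 surfaces of finite height, and the analogue in degree one goes back to Oda \cite{Oda}. Bragg and Olsson \cite{BO1} proved that flat cohomology with finite coefficients is representable; see \cite{MM,BO2} for later developments. Li and Qin \cite[Thm.~1.1]{LQ} then answered the question up to isogeny by proving the following theorem for fields finitely generated over a perfect field. Here $\Mcr$ denotes the covariant Dieudonn\'e crystal.

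\begin{theorem}[Proposition \ref{divisible} and Theorem \ref{main}]\label{intro}
Let $k$ be any field of characteristic $p>0$, let $f:X\to S=\Spec k$ be smooth and projective, and let $G$ be a $p$-divisible group over $X$. For every $i$, the divisible part $H^i=p^NR^if_{\fppf*}G$, $N\gg0$, is a $p$-divisible group isogenous to $R^if_{\fppf*}G$. It satisfies
\[
\Mcr(H^i)_\bQ\cong R^if_{\crys*}\Mcr(G)_{\bQ,[0,1]}
\]
as $F$-isocrystals over $S$, naturally in $X$, $G$ and $k$.
\end{theorem}

The proof in \cite{LQ} starts on the crystalline side. It takes the slope filtration over $k$ \cite{dJO} and obtains a $p$-divisible group from de Jong's equivalence \cite{dJ}. To compare this group with flat cohomology, it bounds the cokernel of $\varphi-p$ by solving equations in $A_{\crys}$ slope by slope, and it descends the bound from $\bar k$ to $k$ \cite[\S3.2]{LQ}.

We start on the flat side, and need none of these steps. Two observations replace them.
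\begin{enumerate}
\item Representability and the descending chain condition make $H=p^NR^if_{\fppf*}G$ divisible for large $N$. Since $p$ kills Lie algebras,
\[
n\dim H[p]=\dim H[p^n]\le\dim\Lie H[p^n]=\dim\Lie H[p]
\]
for all $n$. So $H[p]$ is finite and $H$ is a $p$-divisible group.
\item Almost by definition, $\Mcr(H)_\bQ$ is the universal isocrystal receiving a map from the system $(H[p^n])_n$. This gives a canonical map $\Mcr(H)_\bQ\to R^if_{\crys*}\Mcr(G)_\bQ$ over $k$.
\end{enumerate}
Once the map exists, it can be tested over $\bar k$. There the surjectivity of $\varphi-p$ follows from the syntomic sequence of a $p$-divisible group over the point.

Besides standard foundations and the Dieudonn\'e--Manin classification, we quote two results, both of which \cite{LQ} also uses: the Bragg--Olsson theorem, and the Fontaine--Messing sequence for $\mu_{p^n}$. From \cite{LQ} we keep the idea of identifying two $p$-divisible groups as kernels of the same operator $\varphi-p$, which is invertible in slopes greater than $1$. The two lemmas of Section \ref{prelim} also appear there, and Corollary \ref{sequence} is a form of a theorem of Trihan and Vauclair \cite[Thm.~9.13]{TV}; we include their proofs. The map $\iota_G$ of Section \ref{period} is the usual crystalline period map (compare \cite[\S4]{SW}).

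\subsection*{Notations}
Throughout, $k$ is a field of characteristic $p>0$, $S=\Spec k$ and $W_n=\bZ/p^n$. Group schemes are commutative, and $G^*$ is the Cartier dual of $G$. Recall that finite locally free group schemes, and hence torsors under them, are syntomic.

An $\bF_p$-scheme $Y$ has big and small syntomic sites $\SYN(Y)$ and $\syn(Y)$. Restriction from the first to the second is exact and preserves cohomology. An unadorned $R^qf_*$ refers to the syntomic topology. We write $\CRYS(Y)$ and $\CRYS(Y/W_n)$ for the big crystalline sites over $\bZ_p$ and $W_n$, with the syntomic topology and structure sheaf $\cO$. Objects of big sites are subject to no finiteness condition. Thus extension of the ground field is a restriction functor, and it commutes with higher direct images.

\section{Preliminaries}\label{prelim}

\subsection{Change of topology}
Call an abelian fppf sheaf on $S$ \emph{algebraic} if it is represented by a group scheme of finite type. Kernels, images and cokernels of maps between algebraic sheaves are algebraic, and injective maps between them are closed immersions \cite[Exp.~VI$_{\mathrm A}$]{SGA3}.

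\begin{theorem}[Bragg--Olsson {\cite[Cor.~1.6]{BO1}}]\label{BO}
If $f:X\to S$ is projective and $A$ is a finite locally free group scheme over $X$, then every $R^qf_{\fppf*}A$ is algebraic.
\end{theorem}

\begin{lemma}\label{topology}
In this situation, $R^qf_*A=R^qf_{\fppf*}A$ as sheaves on $\SYN(S)$.
\end{lemma}

\begin{proof}
Let $v$ be the map from the fppf topos to the big syntomic topos. Smooth groups are $v_*$-acyclic, because their fppf and \'etale cohomology agree \cite[Thm.~11.7]{Gr}. A finite locally free group is the kernel of a surjection of smooth groups \cite[2.2.1]{Be}. This surjection is a syntomic cover, so the kernel is acyclic too. An algebraic sheaf is acyclic because its quotient by the kernel of a high power of Frobenius is smooth. Now take cohomology sheaves in $Rf_*Rv_*A=Rv_*Rf_{\fppf*}A$.
\end{proof}

\subsection{Isogenies and crystals}\label{crystals}
A morphism in a $\bZ_p$-linear abelian category is an \emph{isogeny} if its kernel and cokernel are killed by a power of $p$, or equivalently if it has an inverse up to a power of $p$. Tensoring all Hom groups with $\bQ$ therefore gives the Serre quotient by the objects killed by a power of $p$. We call it the \emph{isogeny category}, and mark passage to it by a subscript $\bQ$. Additive functors and long exact cohomology sequences pass to isogeny categories.

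A \emph{tower} is an inverse system $A_\bullet=(A_n)_{n\geq1}$ of abelian sheaves with $p^nA_n=0$. Towers form an abelian category, so an isogeny of towers involves one power of $p$ for all $n$. A $p$-divisible group $G$ over $Y$ gives the tower $G_\bullet=(G[p^n])_n$ with transition maps $p$, and $G\mapsto G_\bullet$ is fully faithful. Since $G[p^n]$ is syntomic over $Y$, Yoneda's lemma shows that morphisms $G_\bullet\to A_\bullet$ are the same on $\SYN(Y)$ and on $\syn(Y)$.

An $\cO$-module $\cE$ on $\CRYS(Y)$ also gives a tower $\cE_\bullet$ on $\SYN(Y)$, with
\[
\cE_n(U)=(u_{n*}\cE)(U)=\rH^0_{\crys}(U/W_n,\cE).
\]
Here $u_n$ is the morphism from the topos of $\CRYS(Y/W_n)$ to that of $\SYN(Y)$ given by $(u_n^{-1}A)(U,T)=A(U)$. A Frobenius structure $F_Y^*\cE\to\cE$ induces an endomorphism $\varphi$ of $\cE_\bullet$. By a \emph{crystal} we mean a finite locally free $\cO$-module. Its Zariski and syntomic cohomology agree \cite[1.1.19]{BBM}, and $R^qu_{n*}$ vanishes on it for $q>0$ \cite[Prop.~1.17]{Ba}. An \emph{isocrystal} is an $\cO$-module isogenous to a crystal, viewed in the isogeny category.

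We recall the description of $\CRYS(S)$ by a Cohen ring $C$ of $k$ \cite[\S\S1.2--1.3]{BM}. Every affine object $(U,T)$ admits a PD morphism $T\to\Spf C$. Any two such morphisms are the projections of a morphism $T\to\Spf D$, where $D$ is the $p$-completed PD envelope of the diagonal, and both maps $C\to D$ are flat. Crystals on $S$ are finite free $C$-modules with an integrable, topologically quasi-nilpotent connection, and restriction to $\bar k$ is extension of scalars to $W(\bar k)$. In particular, \emph{restriction of isocrystals to $\bar k$ is exact and faithful}.

The \emph{slope-$[0,1]$ part} of an $F$-isocrystal with nonnegative slopes is the sub-$F$-isocrystal that restricts over $\bar k$ to the sum of the components of slope at most $1$. There is at most one such subobject, and in our case its existence will come out of the proof.

\begin{lemma}\label{crystalline}
Let $f:X\to S$ be smooth and proper, let $\cM$ be a crystal on $X$ with a Frobenius structure, and put $\cE^q=R^qf_{\crys*}\cM$. Then $\cE^q$ is isogenous to a crystal, and there is a natural $\varphi$-equivariant isogeny $R^qf_*\cM_\bullet\to\cE^q_\bullet$.
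\end{lemma}

\begin{proof}
By finiteness and base change \cite[7.24, 7.8]{BeO}, the complex $P=R\Gamma_{\crys}(X/C,\cM)$ is perfect, and $\cE^q(T)=\rH^q(P\otimes^L_C\cO(T))$ for every affine $(U,T)$ and every choice of $T\to\Spf C$. As $C$ is a discrete valuation ring, we get submodules
\[
\rH^q(P)_{\mathrm{tors}}\otimes_C\cO(T)\ \subset\ \rH^q(P)\otimes_C\cO(T)\ \subset\ \cE^q(T).
\]
They do not depend on the choice. Indeed, by flatness of $D$, for either of two choices they are generated by the images of $\rH^q_{\crys}(X/D,\cM)[p^\infty]$ and $\rH^q_{\crys}(X/D,\cM)$. So they define a filtration of $\cE^q$. Its middle graded piece is a crystal, and the other two are killed by any power of $p$ that kills $\rH^*(P)_{\mathrm{tors}}$.

Since crystals are $u_{n*}$-acyclic, there is a Leray spectral sequence of towers
\[
(R^au_{n*}\cE^b)_n\Longrightarrow R^{a+b}f_*\cM_\bullet,
\]
and each term with $a>0$ is killed by a power of $p$. The edge map is thus an isogeny. It commutes with $\varphi$ by functoriality for the absolute Frobenius.
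\end{proof}

It is well known that the Frobenius of $\cE^q$ is an isogeny when that of $\cM$ is. Our argument does not use this fact, as a nilpotent part could be counted as having slope $\infty$.

\section{The higher direct image}

\subsection{The divisible part}
The first half of Theorem \ref{intro} needs neither crystals nor smoothness. The proof begins like the classical one for abelian $p$-groups with finite $p$-torsion.

\begin{proposition}\label{divisible}
Let $f:X\to S$ be projective, let $G$ be a $p$-divisible group over $X$, and put $\cF^i=R^if_{\fppf*}G$. For large $N$, the sheaf $H^i=p^N\cF^i$ is independent of $N$ and is a $p$-divisible group. The inclusion $H^i\to\cF^i$ is an isogeny, and so are the maps of towers
\begin{equation}\label{towers}
H^i_\bullet\longrightarrow(\cF^i[p^n])_n\longleftarrow R^if_{\fppf*}G_\bullet .
\end{equation}
\end{proposition}

\begin{proof}
Since $R^if_{\fppf*}$ commutes with filtered colimits, $\cF^i=\bigcup_n\cF^i[p^n]$. Multiplication by $p^n$ on $G$ gives exact sequences
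\begin{equation}\label{kummer}
0\to\cF^{i-1}/p^n\to R^if_{\fppf*}G[p^n]\to\cF^i[p^n]\to0 .
\end{equation}
We prove the first assertion by induction on $i$, together with the claim that every $\cF^i/p^n$ is algebraic. The induction starts with $\cF^{-1}=0$. Write $\cF=\cF^i$. By \eqref{kummer}, Theorem \ref{BO} and the inductive hypothesis, every $\cF[p^n]$ is algebraic.

The sheaves $\cF[p]\cap p^m\cF=p^m(\cF[p^{m+1}])$ form a descending chain of closed subgroups of the noetherian scheme $\cF[p]$. Choose $N$ such that the chain is constant for $m\ge N$, and put $H=p^N\cF$. Then $H[p]\subset p^mH$ for all $m$. If $x$ is a section of $H[p^{m+1}]$, we can therefore write $p^mx=p^{m+1}y$ locally, with $y$ in $H$, and $x-py$ lies in $H[p^m]$. By induction, $H[p^m]\subset pH$ for all $m$. Hence $H=pH$, and increasing $N$ does not change $H$.

The sheaf $H[p^n]=p^N(\cF[p^{N+n}])$ is algebraic. Since $H=pH$, it is a successive extension of $n$ copies of $H[p]$. The functor $\Lie$ is left exact and is killed by $p$, so
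\[
n\dim H[p]=\dim H[p^n]\le\dim_k\Lie H[p^n]=\dim_k\Lie H[p].
\]
This holds for all $n$. Thus $H[p]$ is finite, and $H$ is a $p$-divisible group.

From $p^N\cF=p^NH$ we get $\cF=H+\cF[p^N]$. So $\cF/H=\cF[p^N]/H[p^N]$ is algebraic, and so is $\cF/p^n=(\cF/H)/p^n$. This completes the induction.

Finally, $\cF^i/H^i$ is killed by $p^N$. The first map in \eqref{towers} is injective, and its cokernels embed in $\cF^i/H^i$. The second is surjective, and its kernels are quotients of $\cF^{i-1}/H^{i-1}$ by \eqref{kummer}. So all three maps in the statement are isogenies.
\end{proof}

\subsection{The period map}\label{period}
Let $G$ be a $p$-divisible group over an $\bF_p$-scheme $Y$, viewed also as the sheaf $(U,T)\mapsto G(U)$ on $\CRYS(Y)$. Then $\bD(G)=\sExt^1(G,\cO)$ is a crystal whose rank is the height of $G$ \cite[\S3.3]{BBM}. As in \cite{LQ}, we put $\Mcr(G)=\bD(G^*)$, so that $\Mcr(\mu_{p^\infty})=\cO$ has slope $0$.

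On $\CRYS(Y/W_n)$ we have $p^n\cO=0$ and $\sHom(G,\cO)=0$. The connecting map of $0\to G[p^n]\to G\to G\to0$ is therefore an isomorphism
\begin{equation}\label{definition}
\sHom(u_n^{-1}G[p^n],\cO)\xrightarrow{\ \sim\ }\bD(G)|_{\CRYS(Y/W_n)},
\end{equation}
compatible with the transition maps of $G_\bullet$. We use it in two ways. First, tensor it with a crystal $\cE$, take global sections, and pass to the limit over $n$. By adjunction,
\begin{equation}\label{adjunction}
\Hom(G_\bullet,\cE_\bullet)=\Hom_\cO(\bD(G)^\vee,\cE),
\end{equation}
naturally in $G$, $\cE$ and $Y$. Second, apply $u_{n*}$ to \eqref{definition} for $G^*$. This gives
\begin{equation}\label{hom}
\Mcr(G)_n=\sHom(G^*[p^n],\cO_n).
\end{equation}
Here $\varphi$ on the left is induced by $\varphi$ on $\cO_n$. Indeed, a section over $U$ is an element of $\cO_n(G^*[p^n]_U)$, and both operators pull it back along the absolute Frobenius of $G^*[p^n]_U$.

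Define $\ell:(\mu_{p^n})_n\to\cO_\bullet$ by $\ell_n(\zeta)=\log(\tilde\zeta^{\,p^n})$. In this formula $\tilde\zeta$ is a local lift of $\zeta$ to a PD thickening killed by $p^n$, and $\log$ is the divided power logarithm. Changing the lift adds a multiple of $p^n=0$. Cartier duality and \eqref{hom} now give the \emph{period map}
\[
\iota_G:G_\bullet\to\Mcr(G)_\bullet,\qquad x\mapsto\bigl(y\mapsto\ell_n\langle x,y\rangle\bigr).
\]
It is natural in $G$ and commutes with base change.

\begin{theorem}[Fontaine--Messing \cite{FM}; see {\cite[Lem.~9.9]{TV}} and {\cite[\S7.1]{BL}}]\label{FM}
Let $Y$ be smooth over a perfect field. On $\syn(Y)$ put $\cI_n=\ker(\cO_{n+1}\to\bG_a)/p^n$. The natural map $j:\cI_\bullet\to\cO_\bullet$ is an isogeny, and there is an exact sequence of towers
\[
0\to(\mu_{p^n})_n\xrightarrow{\ \lambda\ }\cI_\bullet\xrightarrow{\varphi'-j}\cO_\bullet\to0
\]
in which $j\lambda=\ell$ and $p\varphi'=\varphi j$.
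\end{theorem}

\begin{corollary}\label{sequence}
For a $p$-divisible group $G$ over such a scheme $Y$, the sequence
\[
0\to G_\bullet\xrightarrow{\ \iota_G\ }\Mcr(G)_\bullet\xrightarrow{\varphi-p}\Mcr(G)_\bullet\to0
\]
is exact in the isogeny category of towers on $\syn(Y)$.
\end{corollary}

\begin{proof}
Apply $\sHom(G^*[p^n],-)$ to level $n$ of the sequence in Theorem \ref{FM}. By \eqref{hom}, the maps $(1,j,p)$ identify the result with the stated sequence up to isogeny. So it suffices to lift a homomorphism $G^*[p^n]\to\cO_n$ locally to $\cI_n$.

By pullback, such a homomorphism gives an extension of $G^*[p^n]$ by $\mu_{p^n}$ that is killed by $p^n$, and we must split it. Being a $\mu_{p^n}$-torsor over $G^*[p^n]$, the extension is a finite locally free group scheme. Its Cartier dual is an extension of $\bZ/p^n$ by $G[p^n]$, also killed by $p^n$. This splits over the fibre above $1$, which is a syntomic cover.
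\end{proof}

The next proposition says that the period map is universal.

\begin{proposition}\label{universal}
Let $H$ be a $p$-divisible group and $\cE$ an isocrystal over $S$. Then
\[
\Hom_\cO(\Mcr(H),\cE)_\bQ\to\Hom(H_\bullet,\cE_\bullet)_\bQ,\qquad a\mapsto a_\bullet\circ\iota_H,
\]
is bijective.
\end{proposition}

\begin{proof}
We may assume that $\cE$ is a crystal. Under \eqref{adjunction}, $\iota_H$ corresponds to a map $\delta:\bD(H)^\vee\to\Mcr(H)$, and the map in the statement becomes $a\mapsto a\delta$. We must show that $\delta$ is an isogeny. This is a weak form of crystalline duality \cite[\S5.3]{BBM}, which we check directly.

Since $\delta$ is natural in $H$ and $k$, we may assume that $k=\bar k$ and that $H$ is simple up to isogeny, of height $h$. Then $\delta_\bQ$ is a map between vector spaces of dimension $h$ over $K=W(k)[1/p]$. It is nonzero, because $\iota_H$ is injective up to isogeny by Corollary \ref{sequence}. Its image is stable under $\End(H)\otimes_{\bZ_p}K$. This algebra is simple of dimension $h^2$ \cite[Ch.~IV]{De}, so it is the full endomorphism algebra of the target. Hence $\delta_\bQ$ is surjective, and so bijective.
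\end{proof}

\subsection{Proof of the main theorem}
Let $f:X\to S$ be smooth and projective, let $G$ be a $p$-divisible group over $X$, and put $\cE^q=R^qf_{\crys*}\Mcr(G)$. In the isogeny category of towers on $\SYN(S)$, consider
\[
c:\ H^i_\bullet\ \cong\ R^if_*G_\bullet\xrightarrow{R^if_*\iota_G}R^if_*\Mcr(G)_\bullet\ \cong\ \cE^i_\bullet .
\]
The first isomorphism comes from \eqref{towers} and Lemma \ref{topology}, and the last from Lemma \ref{crystalline}. By Proposition \ref{universal}, there is a unique map of isocrystals
\[
\alpha:\Mcr(H^i)_\bQ\to\cE^i_\bQ\qquad\text{with}\qquad\alpha_\bullet\circ\iota_{H^i}=c .
\]
The map $c$ is functorial in $(X,G)$ and commutes with extension of $k$. By uniqueness, the same holds for $\alpha$. The following result therefore completes the proof of Theorem \ref{intro}.

\begin{theorem}\label{main}
The map $\alpha$ commutes with Frobenius and is an isomorphism onto the slope-$[0,1]$ part of $\cE^i_\bQ$.
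\end{theorem}

\begin{proof}
Restriction of isocrystals to $\bar k$ is exact and faithful, so we may assume $k=\bar k$. We work in the isogeny category of towers on $\syn(S)$.

Frobenius acts on the finite $W(k)$-module $\rH^q_{\crys}(X/W(k),\Mcr(G))$, so the slopes of $\cE^q_\bQ$ are nonnegative. By the Dieudonn\'e--Manin classification \cite[Ch.~IV]{De}, we can write
\[
\cE^q_\bQ=\Mcr(\Gamma^q)_\bQ\oplus\cN^q_\bQ,
\]
where $\Gamma^q$ is a $p$-divisible group and $\cN^q_\bQ$ has slopes greater than $1$. The first summand is the slope-$[0,1]$ part. We choose the crystal $\cN^q$ so that its Frobenius is $p\psi$, with some power of $\psi$ divisible by $p$. Then $\psi$ is nilpotent on each $\cN^q_n$, so $\varphi-p=p(\psi-1)$ is an isogeny of $\cN^q_\bullet$. Corollary \ref{sequence} for $\Gamma^q$ over $S$ now shows that
\begin{equation}\label{point}
0\to\Gamma^q_\bullet\xrightarrow{\ \iota_{\Gamma^q}\ }\cE^q_\bullet\xrightarrow{\varphi-p}\cE^q_\bullet\to0
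\end{equation}
is exact for every $q$.

On the other hand, Corollary \ref{sequence} for $G$ over $X$ gives a long exact sequence of higher direct images. With the identifications used to define $c$, it reads
\[
\cE^{i-1}_\bullet\xrightarrow{\varphi-p}\cE^{i-1}_\bullet\longrightarrow H^i_\bullet\xrightarrow{\ c\ }\cE^i_\bullet\xrightarrow{\varphi-p}\cE^i_\bullet .
\]
The first arrow is surjective by \eqref{point}. Thus $c$ and $\iota_{\Gamma^i}$ are both kernels of $\varphi-p$ on $\cE^i_\bullet$, and $c=\iota_{\Gamma^i}\circ g$ for an isomorphism $g:H^i_\bullet\to\Gamma^i_\bullet$. By Yoneda's lemma (see Section \ref{crystals}), $g$ is a quasi-isogeny of $p$-divisible groups, and this equality holds on $\SYN(S)$ as well. Naturality of the period map gives
\[
c=\iota_{\Gamma^i}\circ g=\Mcr(g)_\bullet\circ\iota_{H^i}.
\]
By uniqueness, $\alpha$ is the isomorphism of $F$-isocrystals $\Mcr(g)$ followed by the inclusion $\Mcr(\Gamma^i)_\bQ\subset\cE^i_\bQ$.
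\end{proof}

\begin{remark}
Projectivity was used only to apply Theorem \ref{BO} to $G[p^n]$. This group is a successive extension of copies of the Frobenius kernel $G[F]$ and of $G[p]/G[F]$. The former and the Cartier dual of the latter are killed by Frobenius. For such coefficients, representability holds for every smooth proper $X$ \cite[Rem.~1.16]{BO1}. Hence so does Theorem \ref{intro}.
\end{remark}

\end{document}
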